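\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\medskip\noindent{\it Proof}:}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{\textbf{A short proof of the Kolmogorov bound for Poisson functionals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schulte bounded the Kolmogorov distance between a Poisson functional $F$ and a standard Gaussian random variable in terms of Malliavin operators. His proof, like the shorter one of Eichelsbacher and Th\"ale, rests on an approximate chain rule for the solution of Stein's equation. We give a proof that needs only the product rule for $(F-t)\ind(F>t)$ and one average over the level $t$. No estimate from Stein's method is quoted, and the Skorohod integral is not used.
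\end{abstract}

\section{Introduction and results}

Throughout, $\eta$ is a Poisson point process with $\sigma$-finite intensity measure $\mu$ on a Borel space $(X,\mathcal X)$, and $N$ is a standard Gaussian random variable. For a centred, square integrable functional $F=F(\eta)$, Peccati, Sol\'e, Taqqu, and Utzet \cite{PSTU} estimated the Wasserstein distance to $N$ by means of the difference operator $D$ and the inverse Ornstein-Uhlenbeck generator $L^{-1}$, both recalled in Section \ref{sec:prelim}. The counterpart for the Kolmogorov distance
$$d_K(F,N)=\sup_{s\in\R}|\P(F>s)-\P(N>s)|$$
is the following result of Schulte \cite[Theorem 1.1]{Schulte}, in which $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mu)$.

\begin{theorem}\label{thm:main}
If $F\in L^2(\P_\eta)$ satisfies $\E F=0$ and $F\in\dom D$, then
\begin{align}
d_K(F,N)&\le \E|1-\langle DF,-DL^{-1}F\rangle|+2\E\langle (DF)^2,|DL^{-1}F|\rangle\notag\\
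&\quad+2\E\langle (DF)^2,|F\,DL^{-1}F|\rangle+2\E\langle (DF)^2,|DF\,DL^{-1}F|\rangle\notag\\
&\quad+\sup_{s\in\R}\E\langle D\ind(F>s),DF\,|DL^{-1}F|\rangle\label{eq:first}\\
&\le \E|1-\langle DF,-DL^{-1}F\rangle|+2c(F)\sqrt{\E\langle (DF)^2,(DL^{-1}F)^2\rangle}\notag\\
&\quad+\sup_{s\in\R}\E\langle D\ind(F>s),DF\,|DL^{-1}F|\rangle,\label{eq:second}
\end{align}
where
$$c(F)=\sqrt{\E\langle (DF)^2,(DF)^2\rangle}+\big(\E\langle DF,DF\rangle^2\big)^{1/4}\big((\E F^4)^{1/4}+1\big).$$
\end{theorem}

The work in the earlier proofs lies in comparing $Dg(F)$ with $g'(F)DF$, where $g$ solves Stein's equation and has a kink at $s$. Schulte does this by second order Taylor expansions in three cases. The simplest earlier proof known to us is that of Eichelsbacher and Th\"ale \cite[Theorem 3.1]{ET}, who also obtain a smaller bound. They split the error into two integrals, control one by estimates for $g$ quoted from \cite[Lemma 2.3]{CGS}, and treat the other separately for the two signs of $DF$. Both proofs integrate by parts through the Skorohod integral.

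Our proof still belongs to the Malliavin-Stein method, but it avoids this comparison. We integrate by parts only against the ramps $(F-t)_+$. For a ramp the error is given exactly by the product rule, and it is dominated by the integrand of the last term of \eqref{eq:first}. To recover $\P(F>s)-\P(N>s)$, we take the resulting identity at $t=s$ and subtract its average over $t$. The level $s$ then produces the last term of \eqref{eq:first}, and the average produces the middle terms. The averaging measure is constructed from scratch in a few lines, so the only results quoted in the proof are the basic properties of the chaos expansion.

Several ingredients are known. Lemma \ref{lem:cov} is the covariance identity underlying \cite{PSTU}. The averaging measure has the distribution function $xg(x)+\P(N>s)$. The monotonicity of $xg(x)$ and a bound for its increments are classical \cite[Lemma 2.3]{CGS}, and we derive them from the standard integral formula for Mills' ratio, which is used to bound Stein solutions in \cite{Vershynin}, for example. Shao and Zhang \cite{SZ} recognized that this monotonicity simplifies Berry-Esseen bounds. Lachi\`eze-Rey, Peccati, and Yang \cite{LPY} used their idea to prove a different, two-term bound on the Poisson space under additional integrability assumptions; see \cite{Doebler} for the removal of some such conditions. For dependency graphs, Janisch \cite{Janisch} integrates over levels using that $g'$ has total variation at most two, which is close in spirit to our averaging. What we add is the observation that the reduction to ramps yields Theorem \ref{thm:main}, with its constants and under its hypotheses.

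Section \ref{sec:prelim} contains two lemmas, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Section \ref{sec:appl}, which is not needed for the theorem, draws some further conclusions from the same identity.

We write $x_+=\max\{x,0\}$, and $\Phi$ and $\varphi$ for the distribution function and the density of $N$. The space of square integrable functionals of $\eta$ is $L^2(\P_\eta)$. For non-negative integrands, $\langle\cdot,\cdot\rangle$ may take the value $\infty$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Malliavin calculus for Poisson functionals.}
The difference operator acts on a functional $G$ by $D_zG=G(\eta+\delta_z)-G(\eta)$ for $z\in X$. Thus $D_zu(G)=u(G+D_zG)-u(G)$ for every measurable $u:\R\to\R$. By \cite[Theorem 1.3]{LP}, each $G\in L^2(\P_\eta)$ has the chaos expansion
\begin{equation}\label{eq:chaos}
G=\sum_{n=0}^\infty I_n(\gamma_n),\qquad \gamma_n(z_1,\dots,z_n)=\frac1{n!}\,\E D_{z_1}\cdots D_{z_n}G .
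\end{equation}
The kernels $\gamma_n$ are symmetric and square integrable, $I_0(\gamma_0)=\E G$, and the multiple Wiener-It\^o integrals satisfy
$$\E I_m(f)I_n(\gamma)=\ind(m=n)\,n!\,\langle f,\gamma\rangle_{L^2(\mu^n)}$$
for symmetric kernels.

Let $F\in L^2(\P_\eta)$ be centred with kernels $f_n$. One writes $F\in\dom D$ if $\sum_n n\,n!\,\|f_n\|_{L^2(\mu^n)}^2<\infty$. In this case $D_zF=\sum_{n\ge1}nI_{n-1}(f_n(z,\cdot))$ by \cite[Theorem 3.3]{LP}, so that $DF\in L^2(\P\otimes\mu)$. Finally, $L^{-1}F=-\sum_{n\ge1}I_n(f_n)/n$ always lies in $\dom D$, and we abbreviate
$$U_z=-D_zL^{-1}F=\sum_{n=1}^\infty I_{n-1}(f_n(z,\cdot)).$$

\begin{lemma}\label{lem:cov}
If $G\in L^2(\P_\eta)$ and $DG\in L^2(\P\otimes\mu)$, then $\E[FG]=\E\langle DG,U\rangle$.
\end{lemma}

\begin{proof}
For $\mu$-almost every $z$ we may apply \eqref{eq:chaos} to $D_zG$, which gives $D_zG=\sum_{n\ge1}nI_{n-1}(\gamma_n(z,\cdot))$. Therefore
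\begin{align*}
\E\langle DG,U\rangle&=\int_X\sum_{n=1}^\infty n!\,\langle \gamma_n(z,\cdot),f_n(z,\cdot)\rangle_{L^2(\mu^{n-1})}\,\mu(\dint z)\\
&=\sum_{n=1}^\infty n!\,\langle\gamma_n,f_n\rangle_{L^2(\mu^n)}=\E[FG],
\end{align*}
where all sums and integrals converge absolutely by the Cauchy-Schwarz inequality.
\end{proof}

\paragraph{Stein's method.}
Stein's operator $f\mapsto f'(x)-xf(x)$ maps the ramp $(x-t)_+$ to
$$h_t(x)=\ind(x>t)-x(x-t)_+ .$$
The next lemma expresses every centred indicator through these functions. The function $g$ in its proof is the usual solution of Stein's equation.

\begin{lemma}\label{lem:ramp}
For every $s\in\R$ there is a continuous distribution function $\Psi$ such that, for all $x,y\in\R$, one has $\int(x-t)_+\,\Psi(\dint t)\le 2+(x-s)_+$ and
\begin{gather}
\ind(x>s)-\P(N>s)=h_s(x)-\int h_t(x)\,\Psi(\dint t),\label{eq:mixture}\\
|\Psi(y)-\Psi(x)|\le(2+|x|)\,|y-x|.\label{eq:increment}
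\end{gather}
\end{lemma}

\begin{proof}
Put $p=\Phi(s)$, $q=1-p$, and
$$M(x)=\frac{\Phi(x)}{\varphi(x)}=\int_0^\infty e^{xv-v^2/2}\,\dint v .$$
The quotient shows that $M'(x)=1+xM(x)$. The integral shows that $M$ and $M'$ are positive, increasing, and tend to $0$ at $-\infty$. Since $qM(s)=pM(-s)$, the functions
$$g(x)=\begin{cases}qM(x),&x\le s,\\ pM(-x),&x\ge s,\end{cases}
\qquad
\Psi(x)=q+xg(x)=\begin{cases}qM'(x),&x\le s,\\ 1-pM'(-x),&x\ge s,\end{cases}$$
are continuous. Moreover, $\Psi$ increases from $0$ to $1$, and $0<g\le g(s)\le M(0)=\sqrt{\pi/2}<2$. Integrating the last expression for $\Psi$, we get
\begin{equation}\label{eq:primitive}
\int(x-t)_+\,\Psi(\dint t)=\int_{-\infty}^x\Psi(v)\,\dint v=g(x)+(x-s)_+ ,
\end{equation}
which proves the first claim. It also gives
$$\int h_t(x)\,\Psi(\dint t)=\Psi(x)-xg(x)-x(x-s)_+=q-x(x-s)_+,$$
which is \eqref{eq:mixture}. By \eqref{eq:primitive}, $g$ is the difference of two non-decreasing $1$-Lipschitz functions and hence is $1$-Lipschitz. So \eqref{eq:increment} follows from $\Psi(y)-\Psi(x)=(y-x)g(y)+x(g(y)-g(x))$.
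\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put
$$T=\langle DF,U\rangle\qquad\text{and}\qquad\kappa(t)=\E\langle D\ind(F>t),DF\,|U|\rangle .$$
As $DF$ and $U$ belong to $L^2(\P\otimes\mu)$, the variable $T$ is integrable and $\kappa$ is bounded.

\paragraph{A fixed level.}
For $t\in\R$, the product rule for $(F-t)_+=(F-t)\ind(F>t)$ reads
\begin{equation}\label{eq:product}
D(F-t)_+=\ind(F>t)\,DF+R_t,\qquad R_t=(F+DF-t)\,D\ind(F>t).
\end{equation}
If $D\ind(F>t)\ne0$, then $t$ lies between $F$ and $F+DF$, and $D\ind(F>t)$ is the sign of $DF$. Hence
\begin{equation}\label{eq:R}
0\le R_t\le DF\,D\ind(F>t),
\end{equation}
so that $K(t)=\E\langle R_t,U\rangle$ satisfies $|K(t)|\le\kappa(t)$. Since $|D(F-t)_+|\le|DF|$, Lemma \ref{lem:cov} applies to $G=(F-t)_+$. Together with \eqref{eq:product} it yields
$$\E h_t(F)=\E[\ind(F>t)(1-T)]-K(t).$$

\paragraph{Averaging over the level.}
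Fix $s\in\R$, put $x=F$ in \eqref{eq:mixture}, and take expectations. Fubini's theorem applies because $\int|h_t(F)|\,\Psi(\dint t)\le1+|F|(2+(F-s)_+)$ is integrable. We obtain
\begin{equation}\label{eq:identity}
\begin{split}
\P(F>s)-\P(N>s)&=\E\big[(\ind(F>s)-\Psi(F))(1-T)\big]\\
&\quad-K(s)+\int K(t)\,\Psi(\dint t).
\end{split}
\end{equation}
In absolute value, the first term on the right is at most $\E|1-T|$ and the second is at most $\kappa(s)$. By Fubini's theorem and \eqref{eq:increment}, the third is at most
$$\int\kappa(t)\,\Psi(\dint t)=\E\langle \Psi(F+DF)-\Psi(F),DF\,|U|\rangle\le\E\langle(DF)^2,(2+|F|)\,|U|\rangle .$$
Consequently,
$$d_K(F,N)\le\E|1-T|+\E\langle(DF)^2,(2+|F|)\,|U|\rangle+\sup_{s\in\R}\kappa(s),$$
which implies \eqref{eq:first}.

\medskip
The step to \eqref{eq:second} is the Cauchy-Schwarz inequality, as in \cite{Schulte}. Let $\|\cdot\|$ be the norm of $L^2(\P\otimes\mu)$. The three middle terms of \eqref{eq:first} add up to
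$$2\E\big\langle|DF\,U|,\,(DF)^2+(1+|F|)|DF|\big\rangle\le2\,\|DF\,U\|\,\big(\|(DF)^2\|+\|(1+|F|)DF\|\big).$$
The last bracket is at most $c(F)$, because
$$\|(1+|F|)DF\|\le\big(\E\langle DF,DF\rangle^2\big)^{1/4}\big(\E(1+|F|)^4\big)^{1/4}$$
and $(\E(1+|F|)^4)^{1/4}\le1+(\E F^4)^{1/4}$.\hfill$\Box$

\section{Applications of the identity \eqref{eq:identity}}\label{sec:appl}

\paragraph{Refined bounds.}
Estimating the last term of \eqref{eq:identity} in other ways gives the following inequalities. Part a) is a variant of the two-term bound in \cite{LPY}, and part c) is \cite[Theorem 3.1]{ET}.

\begin{corollary}\label{cor:refined}
Let $F$ be as in Theorem \ref{thm:main}, and put $\alpha=\E|1-T|$ and $\kappa^*=\sup_t\kappa(t)$.
\begin{itemize}
\item[a)] $d_K(F,N)\le\alpha+2\kappa^*$.
\item[b)] If $U\ge0$ almost everywhere, then $d_K(F,N)\le\alpha+\kappa^*$.
\item[c)] $d_K(F,N)\le\alpha+\kappa^*+\frac12\E\big\langle(DF)^2,\big(\frac{\sqrt{2\pi}}4+|F|\big)|U|\big\rangle$.
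\end{itemize}
\end{corollary}

\begin{proof}
The function $K$ takes values in $[-\kappa^*,\kappa^*]$, and by \eqref{eq:R} in $[0,\kappa^*]$ if $U\ge0$. So \eqref{eq:identity} gives a) and b).

For c), compare the standard Gaussian measures of the square $[-|s|,|s|]^2$ and of its inscribed disc. This gives $1-4pq=(p-q)^2\ge1-e^{-s^2/2}$, and so $g(s)=pq/\varphi(s)\le\sqrt{2\pi}/4$. Hence \eqref{eq:increment} holds with $\sqrt{2\pi}/4$ in place of $2$. By \eqref{eq:product} and \eqref{eq:primitive},
$$\int R_t\,\Psi(\dint t)=\int_F^{F+DF}(\Psi(v)-\Psi(F))\,\dint v\le\frac12\Big(\frac{\sqrt{2\pi}}4+|F|\Big)(DF)^2 .$$
It remains to use $|K(t)|\le\E\langle R_t,|U|\rangle$ in the last term of \eqref{eq:identity}.
\end{proof}

\paragraph{Normal approximation of a Poisson random variable.}
Let $\mu(X)=\lambda\in(0,\infty)$, $Y=\eta(X)$, and $F=(Y-\lambda)/\sqrt\lambda$. Then $DF=U=\lambda^{-1/2}$, so $\alpha=0$ and $\kappa(t)=\P(t-\lambda^{-1/2}<F\le t)$. Corollary \ref{cor:refined} b), Fourier inversion, and the inequality $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$ give
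$$d_K(F,N)\le\max_{k}\P(Y=k)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\lambda(1-\cos\theta)}\,\dint\theta\le\sqrt{\frac{\pi}{8\lambda}} .$$
The first inequality loses at most a factor of two, since $N$ has no atoms. The bound obtained for this example in \cite{Schulte} is $8/\sqrt\lambda$ for $\lambda\ge1$.

\begin{thebibliography}{99}\small

\bibitem{CGS}
Chen, L.H.Y., Goldstein, L., Shao, Q.-M.: Normal Approximation by Stein's Method. Springer, Berlin (2011)

\bibitem{Doebler}
D\"obler, C.: A note on the solution to the standard normal Stein equation. arXiv: 2610.25992 (2026)

\bibitem{ET}
Eichelsbacher, P., Th\"ale, C.: New Berry-Esseen bounds for non-linear functionals of Poisson random measures. Electron. J. Probab. \textbf{19}, Article 102 (2014)

\bibitem{Janisch}
Janisch, M.: A truncated-moment Berry-Esseen bound for dependency graphs. arXiv: 2611.36519 (2026)

\bibitem{LPY}
Lachi\`eze-Rey, R., Peccati, G., Yang, X.: Quantitative two-scale stabilization on the Poisson space. Ann. Appl. Probab. \textbf{32}, 3085--3145 (2022)

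\bibitem{LP}
Last, G., Penrose, M.D.: Poisson process Fock space representation, chaos expansion and covariance inequalities. Probab. Theory Related Fields \textbf{150}, 663--690 (2011)

\bibitem{PSTU}
Peccati, G., Sol\'e, J.L., Taqqu, M.S., Utzet, F.: Stein's method and normal approximation of Poisson functionals. Ann. Probab. \textbf{38}, 443--478 (2010)

\bibitem{Schulte}
Schulte, M.: Normal approximation of Poisson functionals in Kolmogorov distance. J. Theoret. Probab. \textbf{29}, 96--117 (2016); arXiv: 1206.3967

\bibitem{SZ}
Shao, Q.-M., Zhang, Z.-S.: Berry-Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. Ann. Probab. \textbf{47}, 61--108 (2019)

\bibitem{Vershynin}
Vershynin, R.: Two friendly proofs of the Berry-Esseen theorem. arXiv: 2602.06234 (2026)

\end{thebibliography}
\end{document}
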